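\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Galois descent and functional Lindemann-Weierstrass for arbitrary semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\dl}{\partial\ell n}
\newcommand{\Kd}{K^{\mathit{diff}}}
\DeclareMathOperator{\td}{tr.deg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\per}{per}
\begin{document}
\maketitle

\begin{abstract}
We compute the differential Galois group of every logarithmic differential equation on every almost semiabelian $\partial$-group over $K=\C(t)^{alg}$. Bertrand and Pillay conjectured that this group is determined by gauge transformations over $K$, and proved cases of this in toric rank at most one. We show that in general one further term, coming from the torus, is needed. The conjecture and its generic form both fail in toric rank two, and we determine exactly the groups for which each of them holds. We deduce a Lindemann-Weierstrass theorem giving the transcendence degree of $\exp_B(x)$ for every semiabelian variety $B$ over $K$ and every $K$-rational point $x$ of its Lie algebra.
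\end{abstract}

\tableofcontents

\section{Introduction}

This paper answers two questions left open by Bertrand and Pillay in \cite{BP}. Both concern a semiabelian variety $B$ over $K=\C(t)^{alg}$ and its universal vectorial extension $G=\tilde B$.

\vspace{2mm}

The first is to compute the Galois group of an equation
$$\dl_G(y)=a,\qquad a\in LG(K),$$
over the field $K^\sharp_G$ generated by the solutions of the homogeneous equation. Conjecture 2.3 of \cite{BP} predicts that it is the smallest $\partial$-subgroup to which the equation can be reduced by a $K$-rational gauge transformation. For abelian varieties this is proved in \cite{BP}, by the descent method of Bertrand \cite{B09}, \cite{B11}. For a toric part of dimension one it is proved there when $a$ is nondegenerate, and when $B$ is semiconstant. Le\'on S\'anchez and Pillay \cite{LP} later restated the conjecture in terms of generalized strongly normal extensions. We know of no further cases in the literature.

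In \S 2.2 and \S 3 we compute the Galois group for all $B$ and all $a$. The answer differs from the conjectured one, for a simple reason. The homogeneous equation may produce an exponential of an abelian integral in one coordinate of the torus, and this function then solves an equation placed in another coordinate. We prove that this is the only obstruction to descent, and give a numerical criterion for it to vanish.

\vspace{2mm}

The second question, raised in \cite[\S 4.3]{BP}, is to describe the transcendence degree of $\exp_B(x)$ for $x\in LB(K)$. When $x$ is nondegenerate and the semiconstant part of $B$ is constant, this degree is maximal over $K$ by \cite{LW}, and over $K^\sharp_G$ by \cite{BP} if the toric rank is at most one. Abelian varieties and semiabelian surfaces are treated in \cite{B11} and \cite{BP}. In \S 2.3 and \S 4 we give an exact formula with no hypothesis on $B$ or $x$. It holds over $K^\sharp_G$, even after adjoining the periods of $G$. Over fields of periods, lower bounds of this type are related to the Ax-Schanuel theorems of \cite{BCFN} and \cite{Chiu}. Those theorems are not concerned with $K^\sharp_G$, which may have infinite transcendence degree over $K$, and we do not use them.

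\section{Statements of results}

\subsection{Preliminaries on logarithmic equations}

We use the language of \cite{LW} and \cite{BP}, where the standard properties recalled here can be found. Throughout, $K=\C(t)^{alg}$ and $\partial=d/dt$. We fix a differential closure $\Kd$ of $K$ inside a universal differential field $\mathcal U$. The constant field of $\Kd$ is $\C$.

All algebraic $\partial$-groups are commutative. Such a group $G$ has a logarithmic derivative $\dl_G:G\to LG$, which is surjective on $\Kd$-points, and its Lie algebra has a connection $\partial_{LG}$. On $\Gm$ we write $\dl(f)=\partial f/f$. We denote by $G^\partial$ the group of \emph{horizontal} points, that is, the kernel of $\dl_G$ \emph{in $G(\Kd)$}, and by $G^\partial(K)$ its subgroup of $K$-points. The group $G^\partial$ is Zariski dense in $G$, and a surjective $\partial$-homomorphism is surjective on horizontal points. We set $K^\sharp_G=K(G^\partial)$. In particular, $K^\sharp_{LG}$ is the Picard-Vessiot field of $\partial_{LG}$. The Galois theory we need is due to Pillay \cite{P98}, \cite{P04}; see also \cite[Theorem 3.1]{B11}.

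\begin{Fact}\label{galois}
Let $G$ be a connected $\partial$-group over $K$, let $a\in LG(K)$, and let $y\in G(\Kd)$ satisfy $\dl_G(y)=a$. Let $K'$ be a differential field with $K^\sharp_G\subseteq K'\subseteq\Kd$. Then $\sigma\mapsto\sigma y-y$ identifies $\Aut_\partial(K'(y)/K')$ with $N^\partial$, for a possibly disconnected $\partial$-subgroup $N$ of $G$, defined over $K'$ and independent of $y$. The fixed field of this group is $K'$, and $\td(K'(y)/K')=\dim N$.
\end{Fact}

We call $N$ the Galois group of $a$ over $K'$.

\vspace{2mm}

Let $0\to T\to B\to A\to 0$ be a semiabelian variety over $K$. We fix an isomorphism $T=\Gm^r$, so that $LT(K)=K^r$. The universal vectorial extensions $\tilde A\to A$ and $\tilde B=B\times_A\tilde A\to B$ have the same kernel $W=W_A$. The group $\tilde B$ has no nonzero homomorphism to a vector group. It carries a unique $\partial$-structure, and $B\mapsto\tilde B$ is an exact functor to $\partial$-groups. Although $W$ need not be a $\partial$-subgroup, the identification $W=LW$ gives
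\begin{equation}\label{vector}
\dl_{\tilde B}(w)=\partial_{L\tilde B}(w)\qquad(w\in W),
\end{equation}
and the same holds on the image of $W$ in any quotient $\partial$-group of $\tilde B$. An \emph{almost semiabelian} $\partial$-group is a quotient $G=\tilde B/U$ by a vector $\partial$-subgroup $U$ defined over $K$. We view $T$ as a $\partial$-subgroup of $G$.

We write $A_0$ and $B_0$ for the \emph{constant parts} of $A$ and $B$, namely their largest connected subgroups which descend to $\C$. The \emph{semiconstant part} $B_{sc}$ is the inverse image of $A_0$ in $B$, so that $T\subseteq B_0\subseteq B_{sc}$. We will use rigidity freely: semiabelian varieties over an algebraically closed field acquire no new algebraic subgroups or homomorphisms over a larger field.

\subsection{Galois theoretic results}

Let $G=\tilde B/U$ be almost semiabelian. Call $a\in LG(K)$ \emph{nondegenerate} if $a\notin LH(K)+\dl_G(G(K))$ for every proper $\partial$-subgroup $H$ of $G$ defined over $K$. Conjectures 2.3 and 2.4 of \cite{BP} assert respectively that every such $G$ has the following properties.
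\begin{itemize}
\item[(C1)] The Galois group over $K^\sharp_G$ of any $a\in LG(K)$ is the smallest $\partial$-subgroup $H$ over $K$ such that $a\in LH(K)+\dl_G(G(K))$.
\item[(C2)] The Galois group over $K^\sharp_G$ of any nondegenerate $a\in LG(K)$ is $G$.
\end{itemize}

To state the correct formula, put
$$\Delta_B=LT(K)\cap\dl_{\tilde B}(\tilde B(K))\subseteq K^r,$$
and let $\Gamma_B$ be the additive subgroup of $K$ generated by $\dl(K^*)$ and the coordinates of the elements of $\Delta_B$. Both are $\Q$-vector spaces, because $\tilde B(K)$ and $K^*$ are divisible. We have $\Delta_B\subseteq\Gamma_B^r\subseteq LT(K)$. Intrinsically, $\Gamma_B^r$ is the $\mathrm{End}(T)$-module generated by $\Delta_B$. Lemma \ref{periods} describes both groups by periods of differential forms.

\begin{Theorem}\label{main}
Let $G=\tilde B/U$ be any almost semiabelian $\partial$-group over $K$, and let $a\in LG(K)$. There is a smallest $\partial$-subgroup $H$ of $G$ defined over $K$ such that
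\begin{equation}\label{condition}
a\in LH(K)+\dl_G(G(K))+\Gamma_B^r.
\end{equation}
It is connected, and it is the Galois group of $a$ over $K^\sharp_G$. In particular, $\td(K^\sharp_G(y)/K^\sharp_G)=\dim H$ for every solution $y\in G(\Kd)$ of $\dl_G(y)=a$.
\end{Theorem}

Whether the last term of (\ref{condition}) can be omitted depends only on $B_{sc}$. This extension of $A_0$ by $\Gm^r$ is classified by a point $q=(q_1,\dots,q_r)$ of $\hat A_0^r(K)$, where $\hat A_0$ is the dual abelian variety. Let $d(B)$ be the dimension of the smallest abelian subvariety $Q$ of $\hat A_0^r$ such that $q\in Q(K)+\hat A_0^r(\C)$, and set
$$\delta(B)=r\,d(B)-\dim(B_{sc}/B_0).$$

\begin{Theorem}\label{criterion}
Let $G=\tilde B/U$ be an almost semiabelian $\partial$-group over $K$.

(i) We have $\delta(B)\geq0$, and $G$ satisfies {\rm (C1)} if and only if $\delta(B)=0$. This is the case if $r\leq1$, and, for any $r$, if $B_{sc}=B_0$.

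(ii) $G$ satisfies {\rm (C2)} if and only if $B_{sc}=B_0$ or $\Hom(B,\Gm)=0$.
\end{Theorem}

The case $r\leq1$ of (i) contains Proposition 2.5 and Theorems 2.6 and 2.7 of \cite{BP} (see Remark \ref{compare}), and removes the genericity and semiconstancy hypotheses of the last two. The case $B_{sc}=B_0$ covers all extensions of a traceless abelian variety by a torus. On the other hand, (C1) fails for every nonconstant extension of a constant elliptic curve by a torus of dimension at least two. A counterexample must have $\dim B\geq3$, so the following one is as small as possible.

\begin{Proposition}\label{example}
Let $E$ be the elliptic curve $Y^2=X^3-X$, and let $B_q$ be the extension of $E$ by $\Gm$ classified by $q=(t,\sqrt{t^3-t})$. Put $G=\tilde B_q\times\Gm$ and $\beta=1/\sqrt{t^3-t}$.

(i) The Galois group of $(0,\beta)$ over $K^\sharp_G$ is trivial, but $(0,\beta)\notin\dl_G(G(K))$.

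(ii) There is a nondegenerate point $(a_1,\beta)\in LG(K)$ whose Galois group over $K^\sharp_G$ is a proper subgroup of $G$.
\end{Proposition}

\subsection{Lindemann-Weierstrass via Galois theory}

Call a point of $LB(K)$ \emph{constant} if it lies in $LB_0(\C)$. Let $K^{\sharp\sharp}$ be the compositum of $K^\sharp_{\tilde B}$ and the field of periods $K^\sharp_{L\tilde B}$. As in \cite{LW}, the exponential of a $K$-rational point of $LB$ or $L\tilde B$ means an analytic section over a small disc of a base curve. It is regarded as a $\mathcal U$-point through any differential $K$-embedding of its field of definition.

\begin{Theorem}\label{lw}
Let $B$ be any semiabelian variety over $K$, let $x\in LB(K)$, and let $\tilde x\in L\tilde B(K)$ lift $x$. There is a smallest semiabelian subvariety $B_x$ of $B$ such that the image of $x$ in $L(B/B_x)$ is constant. Moreover:

(i) the Galois group of $\partial_{L\tilde B}(\tilde x)$ is $\tilde B_x$, both over $K^\sharp_{\tilde B}$ and over $K^{\sharp\sharp}$;

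(ii) for every field $K'$ with $K\subseteq K'\subseteq K^{\sharp\sharp}$,
\begin{align*}
\td\big(K'(\exp_{\tilde B}\tilde x)/K'\big)&=\dim\tilde B_x,\\
\td\big(K'(\exp_Bx)/K'\big)&=\dim B_x.
\end{align*}
\end{Theorem}

Constancy is tested here in the quotient $B/B_x$, whose constant part may be larger than the image of $B_0$. This accounts for the counterexample of \cite[\S 5.3]{LW} and for the exceptional case of \cite[Corollary 2.10]{BP}, in which $B_x=\Gm$.

\begin{Corollary}\label{cor}
(i) The point $\exp_B(x)$ is generic in $B$ over $K^{\sharp\sharp}$ if and only if $x$ has a nonconstant image under every surjective homomorphism from $B$ to $\Gm$ or to a nonzero abelian variety.

(ii) If $B_{sc}=B_0$, then $B_x$ is the smallest semiabelian subvariety $B'$ such that $x\in LB'(K)+LB_0(\C)$. In particular, \cite[Corollary 2.8]{BP} holds in every toric rank.
\end{Corollary}

\section{Computation of Galois groups}

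In this section we prove Theorems \ref{main} and \ref{criterion} and Proposition \ref{example}. We fix $G=\tilde B/U$, and write $\Delta,\Gamma$ for $\Delta_B,\Gamma_B$.

\subsection{The field of horizontal points}

We take the following results on abelian varieties from the literature. Let $U_A$ be the largest $\partial$-subgroup of $\tilde A$ contained in $W_A$. Put $F=K^\sharp_{L\tilde A}$ and $J=\Aut_\partial(F/K)$.

\begin{Fact}\label{abelian}
(i) $\tilde A^\partial=\tilde A_0(\C)+\Tor(\tilde A)+U_A^\partial$.

(ii) The group $J$ is connected and semisimple, and $(L\tilde A)^\partial(K)=L\tilde A_0(\C)$.

(iii) Let $s\in\tilde A(K)$, and let $A'$ be the smallest abelian subvariety of $A$ such that a nonzero multiple of the image of $s$ in $A$ lies in $A'+A_0(\C)$. If $\xi\in L\tilde A(\Kd)$ satisfies $\partial_{L\tilde A}(\xi)=\dl_{\tilde A}(s)$, then the differences $\sigma\xi-\xi$, for $\sigma\in\Aut_\partial(F(\xi)/F)$, form the space $(L\tilde A')^\partial$.
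\end{Fact}

Part (i) is \cite[Fact 3.1]{BP}. Part (ii) comes from Deligne's theorems on semisimplicity and on the fixed part \cite[\S\S 4.1--4.2]{D2}; see \cite[Appendix H]{LW}. Part (iii) is \cite[Fact 5.1]{BP}, that is, \cite[Theorem 4.3]{B11}.

By (\ref{vector}), $U_A^\partial$ is a $J$-submodule of $(L\tilde A)^\partial$. Its invariants lie in $W_A\cap L\tilde A_0(\C)=W_{A_0}(\C)$. Choose a $J$-stable complement $M$ to these invariants in $U_A^\partial$. Then
\begin{equation}\label{split}
\tilde A^\partial(K)=\tilde A_0(\C)+\Tor(\tilde A),\qquad
\tilde A^\partial=\tilde A^\partial(K)+M\subseteq\tilde A(F).
\end{equation}
By complete reducibility, no quotient of a power of $M$ has a nonzero $J$-invariant vector.

\begin{Lemma}\label{delta}
$LT(K)\cap\dl_G(G(K))=\Delta$.
\end{Lemma}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $g\in G(K)$ satisfy $\dl_G(g)\in LT$. Its image $\bar g$ in $G/T$ is horizontal, so it comes from $\tilde A^\partial(K)+M$. The image of $M$ in $G/T$ has no nonzero $K$-point, so $\bar g$ comes from a point of $\tilde A^\partial(K)$. Since $\tilde B=G\times_{G/T}\tilde A$, we can lift $g$ to $\tilde g\in\tilde B(K)$ above that point. Then $\dl_{\tilde B}(\tilde g)$ lies in $LT$ and equals $\dl_G(g)$.
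\end{proof}

Put $P=K^\sharp_{L\tilde B}\supseteq F$. The group $\Aut_\partial(P/F)$ acts trivially on $(LT)^\partial$ and on the quotient $(L\tilde A)^\partial$ of $(L\tilde B)^\partial$, so it is unipotent. Hence $\Aut_\partial(P/K)$, like $J$, is a connected group without nontrivial characters. Let $R_F\subseteq R_P$ be the Picard-Vessiot rings of $F$ and $P$ over $K$; see \cite[Chapter 1]{vdPS} for their basic properties. The use of Rosenlicht's theorem in the next proof goes back to Singer \cite{Si}.

\begin{Lemma}\label{units}
The field $P$ is purely transcendental over $K$. If $f\in P^*$ and $\dl(f)\in R_P$, then $f\in K^*$.
\end{Lemma}
\begin{proof}
As $K$ is algebraically closed, the torsor theorem identifies the $K$-algebra $R_P$ with the coordinate ring over $K$ of the group $\Aut_\partial(P/K)$. A connected linear algebraic group over $K$ is a rational variety, which gives the first assertion. For the second, consider the nonzero ideal $\{h\in R_P:hf\in R_P\}$. It is stable under $\partial$, because
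$$(\partial h)f=\partial(hf)-hf\,\dl(f).$$
Since $R_P$ is a simple differential ring, $f\in R_P$. Likewise $f^{-1}\in R_P$. By \cite{Ro}, an invertible regular function on a connected algebraic group is a scalar multiple of a character. So $f\in K^*$.
\end{proof}

View $M$ inside $W(F)\subseteq\tilde B(F)$. A point $u\in M$ is horizontal in $\tilde A$, so $\dl_{\tilde B}(u)=\partial_{L\tilde B}(u)$ lies in $LT$. This defines a $\C$-linear, $J$-equivariant map $M\to R_F^r$. Let $\Lambda\subseteq R_F$ be the sum of the images of its $r$ coordinates. It is a quotient of $M^r$, and therefore
\begin{equation}\label{disjoint}
\Lambda\cap K=0.
\end{equation}
Consider the multiplicative group
$$\mathcal E=\{e\in(\Kd)^*:\ \dl(e)\in\Gamma+\Lambda\}.$$
It contains $K^*$, and $\mathcal E/K^*$ is torsion-free.

\begin{Proposition}\label{field}
(i) $K^\sharp_G\subseteq F(\mathcal E)$.

(ii) For $K'=F$ or $P$, the field $K'(\mathcal E)$ is a directed union of fields $K'(e_1,\dots,e_n)$, with $e_1,\dots,e_n\in\mathcal E$ algebraically independent over $K'$.

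(iii) $A'(P(\mathcal E))=A'(K)$ for every abelian variety $A'$ over $K$.

(iv) Let $f\in(\Kd)^*$ satisfy $\dl(f)\in K$. Then
$$f\in P(\mathcal E)\iff\dl(f)\in\Gamma\iff f\in K^\sharp_G.$$
\end{Proposition}
\begin{proof}
(i) Since $\tilde B^\partial$ maps onto $G^\partial$, it suffices to consider $z\in\tilde B^\partial$. By (\ref{split}), we have $z=g+u+\tau$, where $g\in\tilde B(K)$ lies above $\tilde A^\partial(K)$, $u\in M$ and $\tau\in T(\Kd)$. Then
$$\dl_T(\tau)=-\dl_{\tilde B}(g)-\dl_{\tilde B}(u)\in\Delta+\Lambda^r,$$
so the coordinates of $\tau$ lie in $\mathcal E$.

(ii) Let $e_1,\dots,e_n$ represent a basis of a finitely generated subgroup of $\mathcal E/K^*$. A monomial in the $e_i$, with exponents in $\Z$, has its logarithmic derivative in $R_P$. If it lies in $P$, then it lies in $K^*$ by Lemma \ref{units}, so its exponents vanish. By Kolchin's theorem on exponentials \cite{Ko}, the $e_i$ are algebraically independent over $P$, and hence over $F$.

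(iii) By (ii) and Lemma \ref{units}, a point of $A'(P(\mathcal E))$ is given by a rational map from an affine space over $K$ to $A'$. Such a map is constant.

(iv) Suppose that $f\in P(e_1,\dots,e_n)$, with the $e_i$ as in (ii). The group $(\C^*)^n$ acts on this field by differential $P$-automorphisms, scaling the $e_i$. Each of them multiplies $f$ by a constant, since it fixes $\dl(f)$. Hence $f=he$, with $h\in P^*$ and $e$ a monomial in the $e_i$. Now $\dl(h)\in K+\Lambda\subseteq R_P$, so $h\in K^*$ by Lemma \ref{units}. Thus $\dl(f)$ lies in $(\Gamma+\Lambda)\cap K$, which is $\Gamma$ by (\ref{disjoint}).

Next let $b\in\Delta$. Write $b=\dl_G(g)=\dl_T(\tau)$, with $g\in G(K)$ and $\tau\in T(\Kd)$. Then $g-\tau\in G^\partial$, so $\tau\in T(K^\sharp_G)$. It follows that every element of $\Gamma$ is the logarithmic derivative of an element of $K^\sharp_G$. As $\dl(f)$ determines $f$ up to $\C^*$, the condition $\dl(f)\in\Gamma$ implies $f\in K^\sharp_G$. The remaining implication follows from (i).
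\end{proof}

\subsection{Descent}

\begin{Proposition}\label{descent}
Let $\pi:G\to G'$ be the quotient by a possibly disconnected $\partial$-subgroup defined over $K$. Let $y'\in G'(K^\sharp_G)$ be such that $a'=\dl_{G'}(y')$ is $K$-rational. Then $a'\in\dl_{G'}(G'(K))+L\pi(\Gamma^r)$.
\end{Proposition}
\begin{proof}
We may translate $y'$ by points of $G'(K)$, and by points of $(G')^\partial=\pi(G^\partial)$, without affecting the hypothesis or the conclusion. Let $T'$ and $W'$ be the images of $T$ and $W$ in $G'$. We will move $y'$ into $T'$.

\vspace{2mm}\noindent
\emph{Step (I).} The quotient $G'/(T'\times W')$ is an abelian variety. By Proposition \ref{field}(i) and (iii), the image of $y'$ in it is $K$-rational. After a translation by $G'(K)$, we have $y'=\tau+w$ with $\tau\in T'(K^\sharp_G)$ and $w\in W'(K^\sharp_G)$.

\vspace{2mm}\noindent
\emph{Step (II).} The $\partial$-group $G''=G'/T'$ is a quotient of $\tilde A$, so its horizontal points are $F$-rational by (\ref{split}). We identify $W'$ with its image in $G''$. By (\ref{vector}), we have $\partial_{LG''}(w)=a''$, where $a''\in LG''(K)$ is the image of $a'$.

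The point $w$ is rational over a field $F(e_1,\dots,e_n)$ as in Proposition \ref{field}(ii). For $\sigma\in(\C^*)^n$, the difference $\sigma w-w$ is horizontal in $G''$, hence $F$-rational. So $\sigma\mapsto\sigma w-w$ is a homomorphism to the torsion-free group $W'(F)$. Thus $w$ is fixed by all elements of finite order of $(\C^*)^n$, which forces $w\in W'(F)$.

We now apply the descent argument for reductive groups of \cite{BS}, \cite{B01}. The space
$$Z=\{v\in W'(F):\partial_{LG''}(v)\in\C a''\}$$
is finite-dimensional over $\C$ and stable under $J$. Its elements therefore have coordinates in $R_F$, and it is a rational representation of $J$. The equivariant map $\partial_{LG''}:Z\to\C a''$ is onto, since $w\in Z$. As $J$ is reductive, it remains onto on invariants. So there is $v\in W'(K)$ with $\partial_{LG''}(v)=a''$. Then $w-v\in(G'')^\partial$ lifts to a point $z\in(G')^\partial$. Replacing $y'$ by $y'-v-z$, we obtain $y'\in T'(K^\sharp_G)$.

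\vspace{2mm}\noindent
\emph{Step (III).} Write $T'=\Gm^s$. Proposition \ref{field}(iv) gives $a'\in\Gamma^s$. The map $L\pi:LT\to LT'$ is given by an integer matrix of rank $s$, and $\Gamma$ is a $\Q$-vector space. Hence $\Gamma^s=L\pi(\Gamma^r)$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}}

Let $N$ be the Galois group of $a$ over $K^\sharp_G$. Suppose first that $H$ satisfies (\ref{condition}). By Proposition \ref{field}(iv), $\Gamma^r\subseteq\dl_T(T(K^\sharp_G))$. So the equation has a solution $y$ in $H(\Kd)+G(K^\sharp_G)$. All the differences $\sigma y-y$ then lie in $H$, and $N\subseteq H$.

Next, $N$ is defined over $K$, by the following argument from \cite[\S 3.1]{BP}. An element of $\Aut_\partial(\Kd/K)$ preserves $K^\sharp_G$ and permutes the solutions of the equation. It therefore preserves $N^\partial$ and its Zariski closure $N$. The fixed field of $\Aut_\partial(\Kd/K)$ is $K$, whence the assertion.

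By Fact \ref{galois}, the image in $G/N$ of a solution is $K^\sharp_G$-rational. Since $G(K)$ maps onto $(G/N)(K)$, Proposition \ref{descent} gives
$$a\in LN(K)+\dl_G(G(K))+\Gamma^r.$$
So the identity component of $N$ satisfies (\ref{condition}). By the first paragraph, it equals $N$ and is contained in every $H$ satisfying (\ref{condition}). \qed

\subsection{The semiconstant part}\label{sc}

We now compute $\Delta$ and $\Gamma$. Choose a smooth projective curve $C$, with $\C(t)\subseteq\C(C)\subseteq K$, such that the point $q$ classifying $B_{sc}$ is rational over $\C(C)$. Then $q$ is a morphism $C\to\hat A_0^r$. Pulling back the Poincar\'e extensions by the $q_j$, we extend $\tilde B_{sc}$ to a group scheme $\mathbf G$ over the \emph{whole} of $C$. It is an extension of $\tilde A_0\times C$ by $T\times C$.

Put $V=H_1(A_0,\Q)$, so that $L\tilde A_0(\C)=V_\C$. Duality identifies the Hodge structure $V$ with $H^1(\hat A_0,2\pi i\Q)$, and the subspace $W_{A_0}(\C)$ of $V_\C$ with $H^{1,0}(\hat A_0)$; see \cite[\S 10]{D3}. Put $\mathcal H=H^1(C,2\pi i\Q)$ and
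$$\theta=(q_1^*,\dots,q_r^*):V\to\mathcal H^r,\qquad I=\theta(V),\qquad I_+=\sum_j q_j^*(V)\subseteq\mathcal H.$$
Thus $I\subseteq I_+^r$. We also write $\theta$ for the induced map $V_\C\to H^1(C,\C)^r$.

\begin{Lemma}\label{ranks}
We have $\ker\theta=H_1(B_0/T,\Q)$, $\dim I=2\dim(B_{sc}/B_0)$ and $\dim I_+=2d(B)$. Hence $\dim(I_+^r/I)=2\delta(B)$.
\end{Lemma}
\begin{proof}
The map $\theta$ is induced on homology by the pull-back homomorphism $A_0=\Pic^0(\hat A_0)\to\Pic^0(C)^r$. This homomorphism kills an abelian subvariety $A'$ exactly when all the maps $C\to\hat A_0\to\hat A'$ induced by the $q_j$ are constant, that is, when the inverse image of $A'$ in $B$ is constant. This gives $\ker\theta$ and $\dim I$. The space $I_+$ is the image of $H^1(\hat A_0^r,2\pi i\Q)$ under $q^*$. Its dimension is twice that of the image of the Jacobian of $C$ in $\hat A_0^r$, and that image is the abelian variety $Q$ defining $d(B)$.
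\end{proof}

The next statement is the classical description of the periods of the Poincar\'e extension. We recall the argument.

\begin{Fact}\label{monodromy}
Near each point of $C$, a vector $v\in V_\C$ has a holomorphic horizontal lift $\tilde v$ to $L\mathbf G$, unique up to $LT(\C)=\C^r$. The section $\exp_{\mathbf G}(\tilde v)$ is horizontal. Analytic continuation along a loop $\gamma$ adds $\int_\gamma\theta(v)$ to $\tilde v$.
\end{Fact}
\begin{proof}
We have $\dl_{\mathbf G}\circ\exp_{\mathbf G}=\partial_{L\mathbf G}$ by \cite[Proposition G.1]{LW}. So periods are horizontal, and so is the exponential of a horizontal section. A basis of the periods is a local frame of $L\mathbf G$. This proves the first two assertions.

For the third, we may assume that $r=1$ and that $v$ lies in the lattice $\Pi=H_1(A_0,\Z)$. By the Appell-Humbert theorem, $\hat A_0(\C)$ is the real torus $\Hom(\Pi,i\mathbb R)/\Hom(\Pi,2\pi i\Z)$. With a suitable sign convention for the duality, the extension attached to $\varphi\in\Hom(\Pi,i\mathbb R)$ is the quotient of $\C\times LA_0(\C)$ by the periods $(2\pi in+\varphi(\lambda),\lambda)$, where $n\in\Z$ and $\lambda\in\Pi$. Along $\gamma$, a continuous lift $\varphi$ of $q$ increases by $q_*\gamma\in\Hom(\Pi,2\pi i\Z)$. So a period above $v$ increases by $(q_*\gamma)(v)=\int_\gamma q^*v$.
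\end{proof}

Say that $b\in K$ is \emph{of the third kind} if $b\,dt$ has at most simple poles on a smooth projective curve on which it is defined. This does not depend on the curve. Such elements form a $\C$-vector space containing $\dl(K^*)$.

\begin{Lemma}\label{periods}
All elements of $\Gamma$ are of the third kind. Taking periods gives isomorphisms
\begin{gather*}
\Delta/\dl_T(T(K))\simeq I\otimes_\Q(\C/\Q),\qquad
\Gamma/\dl(K^*)\simeq I_+\otimes_\Q(\C/\Q),\\
\Gamma^r/\Delta\simeq(I_+^r/I)\otimes_\Q(\C/\Q).
\end{gather*}
\end{Lemma}
\begin{proof}
For $v\in V_\C$, the part of $\mathbf G$ above $\exp(v)\in\tilde A_0(\C)$ is a $T$-torsor over $C$. Choose a rational section $g_v$ of it, and put $b_v=\dl_{\tilde B}(g_v)\in\C(C)^r$. Torsion points of $\tilde A$ lift to torsion points of $\tilde B$, which are horizontal. So (\ref{split}) shows that
$$\Delta=\{b_v:v\in V_\C\}+\dl_T(T(K)).$$
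Near any point of $C$, the difference $g_v-\exp_{\mathbf G}(\tilde v)$ is a point of $T$ whose coordinates $f_1,\dots,f_r$ are nonzero meromorphic functions. By Fact \ref{monodromy}, we have $b_v\,dt=(df_j/f_j)_j$, and continuation along $\gamma$ multiplies $f_j$ by $\exp(-\int_\gamma q_j^*v)$.

In particular, the coordinates of $b_v$ lie in the group $\Omega$ of those $b\in\C(C)$ for which $b\,dt$ has at most simple poles, with integer residues. This proves the first assertion. Integration of $b\,dt$ defines a homomorphism
$$\per:\Omega\to\Hom(H_1(C,\Z),\C/2\pi i\Q)=\mathcal H\otimes_\Q(\C/\Q).$$
We have $\per(b)=0$ if and only if some positive power of $\exp\int b\,dt$ is single-valued, and hence rational on $C$. This means that a positive multiple of $b$ lies in $\dl(\C(C)^*)$. By taking roots and norms, we see that this is equivalent to $b\in\dl(K^*)$. So $\per$ embeds $(\Omega+\dl(K^*))/\dl(K^*)$ in $\mathcal H\otimes(\C/\Q)$.

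Finally, $\per(b_v)$ is the class of $-\theta(v)$. As $v$ varies, these classes fill $I\otimes(\C/\Q)$, and their coordinates generate $I_+\otimes(\C/\Q)$. The three isomorphisms follow.
\end{proof}

\subsubsection*{Proof of Theorem \ref{criterion}}

(i) By Lemmas \ref{ranks} and \ref{periods}, we have $\delta(B)\geq0$, with equality if and only if $\Gamma^r=\Delta$. If equality holds, then $\Gamma^r\subseteq\dl_G(G(K))$, and Theorem \ref{main} gives (C1). Otherwise, take $a\in\Gamma^r\setminus\Delta$. Its Galois group is trivial by Theorem \ref{main}, while $a\notin\dl_G(G(K))$ by Lemma \ref{delta}. So (C1) fails. If $r\leq1$, then $I=I_+^r$ by definition. If $B_{sc}=B_0$, then $I=I_+=0$. In both cases $\delta(B)=0$.

\vspace{2mm}\noindent
(ii) If $B_{sc}=B_0$, then (C2) follows from (i). Note that $G$ and $B$ have the same characters. There remain two cases.

\vspace{2mm}\noindent
\emph{Case (I).} $\Hom(B,\Gm)=0$.
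\newline
Let $a$ be nondegenerate, with Galois group $H$. By (\ref{condition}), $a$ lies in $L(H+T)(K)+\dl_G(G(K))$, so $H+T=G$. Then $G/H$ is a torus, and it must be trivial. So (C2) holds.

\vspace{2mm}\noindent
\emph{Case (II).} $\Hom(B,\Gm)\neq0$ and $B_{sc}\neq B_0$.
\newline
We first find a nondegenerate point of $L(G/T)(K)$. There are countably many proper abelian subvarieties $A'$ of $A$, so some $x_0\in LA(K)$ lies in none of the $LA'(K)$. For each $A'$, the points $x_0/(t-c)$, $c\in\C$, are $\C$-linearly independent modulo $LA'(K)$. Hence only finitely many of them lie in $LA'(K)+LA_0(\C)$. We can therefore choose $x\in LA(K)$ outside all these spaces. By \cite[Corollary 2.9]{BP}, which is the abelian case of Theorem \ref{lw}(i), the Galois group of $\partial_{L\tilde A}(\tilde x)$ over $K^\sharp_{\tilde A}$ is $\tilde A$, for any $K$-rational lift $\tilde x$. So $\partial_{L\tilde A}(\tilde x)$ is nondegenerate, and so is its image $\bar a$ in $L(G/T)$.

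A basis of the characters of $G$ defines a surjective $\partial$-homomorphism $\chi:G\to\Gm^k$, with $k\geq1$. Its restriction to $T$ is surjective, since $A$ has no nontrivial character. As $B_{sc}\neq B_0$, we have $I_+\neq0$, so $\Gamma/\dl(K^*)$ has infinite dimension over $\Q$. Choose $b_1,\dots,b_k\in\Gamma$ linearly independent over $\Q$ modulo $\dl(K^*)$. Lift $\bar a$ to $a\in LG(K)$, and adjust the lift by an element of $LT(K)$ so that $L\chi(a)=(b_1,\dots,b_k)$.

Suppose that $a\in LH(K)+\dl_G(G(K))$ for a proper $\partial$-subgroup $H$ over $K$. Since $\bar a$ is nondegenerate, $H+T=G$. So a nontrivial character of $G$ kills $H$. Applying it to $a$ gives a nontrivial relation between the $b_j$ modulo $\dl(K^*)$, a contradiction. Thus $a$ is nondegenerate. But if $y\in G(\Kd)$ solves $\dl_G(y)=a$, then $\chi(y)$ is $K^\sharp_G$-rational by Proposition \ref{field}(iv). So the Galois group lies in $\ker\chi$, and (C2) fails. \qed

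\begin{Remark}\label{compare}\rm
The hypothesis of \cite[Theorem 2.6]{BP} is that $y\notin H+G(K)$ for every proper $\partial$-subgroup $H$ over $K$. This is equivalent to the nondegeneracy of $a=\dl_G(y)$. Indeed, suppose that $y\in H+G(K)+G^\partial$ with $H$ proper. Then $G/H$ has a nonzero quotient $G/H_1$ which is a torus or has the form $\tilde A'/U_{A'}$. The horizontal points of such a group are $K$-rational, by Fact \ref{abelian}(i) in the second case. So $y\in H_1+G(K)$. The converse is clear.
\end{Remark}

\subsection{A counterexample}

\subsubsection*{Proof of Proposition \ref{example}}

We apply \S\ref{sc} to $B_q$, with $C=E=\hat E$ and $q$ the identity map. Let $w\in W_E(\C)$ be nonzero. Since $W=LW\subseteq L\tilde B_q$, it defines an everywhere holomorphic section of $L\mathbf G$. Locally this section is $\tilde w+f$, where $\tilde w$ is a horizontal lift and $f$ is a holomorphic function. By (\ref{vector}) and Fact \ref{monodromy}, $\dl_{\tilde B_q}(w)\,dt=df$ is a holomorphic form on $E$, of class $-\theta(w)\neq0$. After rescaling $w$, this form is $dX/Y$, that is,
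$$\dl_{\tilde B_q}(w)=\beta.$$
Let $e\in(\Kd)^*$ satisfy $\dl(e)=\beta$. The point $(e^{-1},w)$ of $\Gm\times W\subseteq\tilde B_q$ is horizontal, so $e\in K^\sharp_G$. Hence the solution $(0,e)\in\tilde B_q\times\Gm$ of $\dl_G(y)=(0,\beta)$ is $K^\sharp_G$-rational. On the other hand $\beta\notin\dl(K^*)$, because a nonzero holomorphic form on a projective curve is not the logarithmic differential of a rational function. This proves (i).

Since $q$ is not torsion, the characters of $G$ are the powers of the second projection. So Case (II) above applies with $k=1$ and $b_1=\beta$, and gives (ii). \qed

\section{Lindemann-Weierstrass}

\subsection{A theorem of the kernel}

To apply Theorem \ref{main}, we need a semiabelian form of Manin's theorem of the kernel which allows for the extra term. For semiconstant surfaces, and with $u=b=0$ below, it is obtained in \cite[\S 4.2]{BP} from the transcendence results of \cite{BMPZ}. We use the Hodge decomposition on the base curve instead.

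\begin{Proposition}\label{kernel}
Let $B$ be a semiabelian variety over $K$, let $U$ be a vector $\partial$-subgroup of $\tilde B$ over $K$, and let $\tilde x\in L\tilde B(K)$ lift $x\in LB(K)$. Suppose that
$$\partial_{L\tilde B}(\tilde x)=\dl_{\tilde B}(s)+u+b,$$
where $s\in\tilde B(K)$, $u\in U(K)$, and the coordinates of $b\in LT(K)$ are of the third kind. Then $x$ is constant.
\end{Proposition}
\begin{proof}
We are free to change $\tilde x$ by elements of $W(K)$. The projection $\tilde B\to\tilde A$ maps $U$ isomorphically onto a $\partial$-submodule $\bar U\subseteq W_A$ of $L\tilde A$.

\vspace{2mm}\noindent
\emph{Step (I). Reduction to $s=0$.} Let $\check x,\bar s,\bar u$ be the images of $\tilde x,s,u$ modulo $T$. Choose $\nu\in\bar U(\Kd)$ with $\partial_{L\tilde A}(\nu)=\bar u$. Then $\xi=\check x-\nu$ solves $\partial_{L\tilde A}(\xi)=\dl_{\tilde A}(\bar s)$, and all the differences $\sigma\xi-\xi$ lie in $W_A$. So the abelian subvariety $A'$ of Fact \ref{abelian}(iii) satisfies $L\tilde A'\subseteq W_A$, and is therefore zero. The image of $s$ in $A$ thus lies in $A_0(\C)+\Tor(A)$, and lifts to $\tilde A^\partial(K)$. Hence $s=s_1+w_1$, with $w_1\in W(K)$ and $\dl_{\tilde B}(s_1)\in\Delta_B$. Replace $\tilde x$ by $\tilde x-w_1$, and $b$ by $b+\dl_{\tilde B}(s_1)$. By (\ref{vector}) and Lemma \ref{periods}, the hypothesis now holds with $s=0$.

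\vspace{2mm}\noindent
\emph{Step (II). Reduction to $u=0$.} The $\partial$-module $L\tilde A$ is semisimple by Fact \ref{abelian}(ii), so $\bar U$ is a direct summand. This gives a morphism of $\partial$-modules $\rho:L\tilde B\to U$ over $K$, which is the identity on $U$ and kills $LT$. Replacing $\tilde x$ by $\tilde x-\rho(\tilde x)$, we obtain $\partial_{L\tilde B}(\tilde x)=b$.

\vspace{2mm}\noindent
\emph{Step (III).} The image $v$ of $\tilde x$ in $L\tilde A(K)$ is now horizontal. By Fact \ref{abelian}(ii), it lies in $L\tilde A_0(\C)=V_\C$, so $\tilde x\in L\tilde B_{sc}(K)$. We use the notation of \S\ref{sc}, choosing $C$ so that $\tilde x$ is a rational section of $L\mathbf G$.

Near any point of $C$ we have $\tilde x=\tilde v+f$, with $f$ an $r$-tuple of meromorphic functions. So $b\,dt=df$ has no residues. As its poles are at most simple, it is holomorphic. By Fact \ref{monodromy} its cohomology class is $-\theta(v)$, which therefore lies in $H^{1,0}(C)^r$.

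Write $v=w+v'$, with $w\in H^{1,0}(\hat A_0)=W_{A_0}(\C)$ and $v'\in H^{0,1}(\hat A_0)$. Since $\theta$ preserves Hodge types, $\theta(v')=0$. By Lemma \ref{ranks}, $v'$ lifts to a point $c\in L\tilde B_0(\C)$, which is horizontal. Viewing $w$ in $W(K)\subseteq L\tilde B(K)$, we get a point $z=\tilde x-w-c$ of $LT(K)$ with
$$\partial z=b-\dl_{\tilde B}(w).$$
Here $\dl_{\tilde B}(w)\in\Delta_B$, because $w$ is horizontal in $\tilde A$. So $dz$ has at most simple poles. Then $z$ has no poles, and $z\in LT(\C)$. Thus $\tilde x-w\in L\tilde B_0(\C)$, and $x$ is constant.
\end{proof}

\subsection{The general result}

\subsubsection*{Proof of Theorem \ref{lw}}

Put $a=\partial_{L\tilde B}(\tilde x)$, and let $H$ be its Galois group over $K^\sharp_{\tilde B}$. Call a semiabelian subvariety $B'$ of $B$ \emph{admissible} if the image of $x$ in $L(B/B')$ is constant. We write $B''=B/B'$, so that $\tilde B''=\tilde B/\tilde B'$.

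\vspace{2mm}\noindent
\emph{Claim 1.} If $B'$ is admissible, then $a\in L\tilde B'(K)+\dl_{\tilde B}(\tilde B(K))$, and hence $H\subseteq\tilde B'$. Moreover, $\exp_{\tilde B}(\tilde x)\in\tilde B'+\tilde B(K)$.
\newline
\emph{Proof.} The image of $\tilde x$ in $L\tilde B''$ has the form $c+w$, where $c\in L\tilde B''_0(\C)$ and $w$ is a $K$-point of the vector part of $\tilde B''$. By (\ref{vector}), the image of $a$ is $\dl_{\tilde B''}(w)$. The image of $\exp_{\tilde B}(\tilde x)$ is the $K$-point $\exp(c)+w$. It remains to lift these two points to $\tilde B(K)$.

\vspace{2mm}\noindent
\emph{Claim 2.} A connected algebraic subgroup $N$ of $\tilde B$ with image $B'$ in $B$ contains $\tilde B'$.
\newline
\emph{Proof.} Since $N$ is a vectorial extension of $B'$, there is a homomorphism $\tilde B'\to N$ over $B'$. It differs from the inclusion $\tilde B'\subseteq\tilde B$ by a homomorphism $\tilde B'\to W$, which must vanish.

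\vspace{2mm}

Now let $B'$ be the image of $H$ in $B$. The image of $H$ in $\tilde B''$ is a vector $\partial$-subgroup $U$. Project the relation (\ref{condition}) to $L\tilde B''$. The image of an element of $\Gamma_B^r$ lies in the Lie algebra of the torus of $B''$, and its coordinates are of the third kind by Lemma \ref{periods}. Proposition \ref{kernel}, applied to $B''$ and $U$, shows that $B'$ is admissible. By Claim 1, $B'$ is contained in every admissible subvariety. So $B_x$ exists and equals $B'$, and the two claims give $H=\tilde B_x$.

We pass to $K^{\sharp\sharp}$, which lies in $P(\mathcal E)$ by Proposition \ref{field}(i). By Claim 1, $a$ is congruent modulo $\dl_{\tilde B}(\tilde B(K))$ to some $a_1\in L\tilde B_x(K)$, which has the same Galois groups as $a$. Let $y_1\in\tilde B_x(\Kd)$ solve the equation for $a_1$. By what we have just proved, $y_1$ is generic in $\tilde B_x$ over $K^\sharp_{\tilde B}$.

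Suppose that the Galois group $N\subseteq\tilde B_x$ over $K^{\sharp\sharp}$ is proper. By Claim 2, applied to its identity component, its image in $B_x$ is proper. This image is defined over $K$ by rigidity. So there is a surjection $\pi:\tilde B_x\to S$ over $K$ which kills $N$, where $S$ is a nonzero abelian variety or $\Gm$. By Fact \ref{galois}, $\pi(y_1)\in S(P(\mathcal E))$. If $S$ is abelian, this point is $K$-rational by Proposition \ref{field}(iii). If $S=\Gm$, its logarithmic derivative $L\pi(a_1)$ lies in $K$, so it is $K^\sharp_{\tilde B}$-rational by Proposition \ref{field}(iv). Both conclusions contradict the genericity of $y_1$. This proves (i).

For (ii), let $\tilde y\in\tilde B(\mathcal U)$ be any solution of $\dl_{\tilde B}(\tilde y)=a$, and let $Y$ be its algebraic locus over $K^{\sharp\sharp}$. Since $\Kd$ is differentially closed, the equation also has a solution in $Y(\Kd)$. So $\dim Y\geq\dim\tilde B_x$ by (i). This applies to $\tilde y=\exp_{\tilde B}(\tilde x)$, which is a solution by \cite[Proposition G.1]{LW}. By Claim 1, this point lies in a $K$-rational coset of $\tilde B_x$. It is therefore generic in that coset over $K^{\sharp\sharp}$, and so over $K'$. Its projection $\exp_B(x)$ is then generic over $K'$ in a $K$-rational coset of $B_x$. \qed

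\subsubsection*{Proof of Corollary \ref{cor}}

By rigidity, homomorphisms of semiabelian varieties take constant points of the Lie algebra to constant points. Using a quasi-inverse, we see that a point whose image under an isogeny is constant is itself constant. So $B_x\neq B$ if and only if $x$ has a constant image in some nonzero quotient of $B$. Every such quotient maps onto $\Gm$ or onto a nonzero abelian variety. With Theorem \ref{lw}(ii), this gives (i).

For (ii), note that $B_{sc}$ maps onto $(B/B')_{sc}$ for every $B'$. If $B_{sc}=B_0$, then $B_0$ maps onto $(B/B')_0$, by a homomorphism defined over $\C$. So $B'$ is admissible exactly when $x\in LB'(K)+LB_0(\C)$. Under the nondegeneracy hypothesis of \cite[Corollary 2.8]{BP}, this gives $B_x=B$. The last paragraph of the previous proof then shows that every solution in $\tilde B(\mathcal U)$ is generic in $\tilde B$ over $K^{\sharp\sharp}$, and hence over $K^\sharp_{\tilde B}$. \qed

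\end{document}
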